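\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}

\title{A short proof of the phase transition in convex demixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex demixing separates several structured signals, given a noisy and compressed view of their sum. McCoy \& Tropp showed that, for randomly oriented signals, the method passes from failure to success as the number of measurements crosses the total statistical dimension. This work gives a short proof of their theorem, with a slightly narrower transition region. A single construction of a dual certificate treats both success and failure, and the concentration estimate is the tangent-plane inequality for a concave function. The argument needs no kinematic formula, no Gauss--Bonnet relation, and no theorem on touching cones.
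\end{abstract}

\section{Introduction}

A demixing problem asks for $n$ structured vectors $x_1^\natural,\dots,x_n^\natural\in\R^d$, given the observation
\[
  z_0=A\Bigl(\sum\nolimits_{i=1}^n U_ix_i^\natural+w\Bigr)\in\R^m .
\]
The matrix $A\in\R^{m\times d}$ and the orthogonal matrices $U_i$ are known, and the noise $w\in\R^d$ is not. McCoy \& Tropp~\cite{MT13} answered the basic question about this model:
\begin{center}
\emph{How large must $m$ be before convex optimization can separate the signals?}
\end{center}
Their proof rests on a substantial amount of conic integral geometry. We prove the theorem from elementary facts about convex cones and Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. The next two subsections recall the setting, and Section~\ref{sec:main} states the result.

\subsection{The demixing program}

Each signal comes with a convex penalty $f_i\colon\R^d\to\R$, such as the $\ell_1$ norm for a sparse vector. Writing $A^\dagger$ for the pseudoinverse, we solve
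\begin{equation}\label{eq:program}
  \underset{x_1,\dots,x_n\in\R^d}{\text{minimize}}\quad
  \Bigl\|A^\dagger\Bigl(A\sum\nolimits_{i=1}^nU_ix_i-z_0\Bigr)\Bigr\|^2
  \quad\text{subject to}\quad f_i(x_i)\le f_i(x_i^\natural)\ \text{ for all } i.
\end{equation}

\begin{definition}[Exact and stable recovery]
Recovery is \emph{exact} if $(x_i^\natural)$ is the only solution of~\eqref{eq:program} when $w=0$. It is \emph{stable} if there is a number $\kappa$, independent of $w$, such that every solution $(\hat x_i)$ obeys $\|\hat x_i-x_i^\natural\|\le\kappa\|w\|$ for all $i$.
\end{definition}

Throughout, we use the \emph{random orientation model}: the matrices $U_1,\dots,U_n$ are independent and Haar distributed on the orthogonal group $\mathsf O_d$.

\subsection{Descent cones and the statistical dimension}

The \emph{descent cone} of the $i$th signal is the convex cone
\[
  D_i:=\{h\in\R^d: f_i(x_i^\natural+th)\le f_i(x_i^\natural)\text{ for some }t>0\},
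\]
which need not be closed. The \emph{statistical dimension} of a closed convex cone $C$ is $\delta(C):=\E\|\Pi_C(g)\|^2$, where $\Pi_C$ is the nearest-point map and $g$ is a standard Gaussian vector. We put $\delta_i:=\delta(\overline{D_i})$.

\subsection{Main result}\label{sec:main}

\begin{bigthm}\label{thm:main}
Let $A\in\R^{m\times d}$ have full row rank, and draw $U_1,\dots,U_n$ from the random orientation model. For $\eta\in(0,1)$, set $\ell:=\log(1/\eta)$ and
\begin{equation}\label{eq:parameters}
  \Delta:=\sum_{i=1}^n\delta_i,\qquad
  \tau:=\biggl(\sum_{i=1}^n\frac{\delta_i(d-\delta_i)}{d}\biggr)^{1/2},\qquad
  \lambda:=\tfrac23\ell+2\tau\sqrt\ell .
\end{equation}
Then
\begin{align*}
  m\ge\Delta+\lambda&\implies\text{recovery is stable with probability}\ge1-\eta;\\
  m\le\Delta-\lambda&\implies\text{recovery is exact with probability}\le\eta.
\end{align*}
\end{bigthm}

\begin{description}
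\item[Strength.] The main theorem of~\cite{MT13} makes the same two assertions with the width $\lambda_*=\frac43\ell+2\sigma\sqrt\ell$, where $\sigma^2=\sum_i\min\{\delta_i,d-\delta_i\}$. Since $\tau\le\sigma$, we have $\lambda<\lambda_*$. So Theorem~\ref{thm:main} contains that result for all values of the parameters.

\item[Method.] Recovery depends on whether a rotated product cone meets a subspace of codimension $m$. We may take the cone to be polyhedral. For each face of dimension less than $m$, we use a Gaussian vector to propose a certificate that the intersection is trivial. At most one proposal is valid, and symmetry gives the probability that each one is. The same argument for the polar cone certifies failure.
\end{description}

\subsection{Outline}

Section~\ref{sec:context} compares the argument with earlier work. Section~\ref{sec:proof} states the ingredients and deduces Theorem~\ref{thm:main}, and Section~\ref{sec:conclusions} closes with two questions. The appendices prove the ingredients in full.

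\subsection{Notation and basic facts}\label{sec:facts}

We write $a_+:=\max\{a,0\}$, and $\gamma$ denotes the standard Gaussian measure. The polar of a cone $K$ is $K^\circ:=\{z:\langle z,y\rangle\le0\text{ for all }y\in K\}$, and $K^{\circ\circ}=\overline K$ when $K$ is convex. For a closed convex cone $K\subset\R^d$, \emph{Moreau's decomposition} $x=\Pi_K(x)+\Pi_{K^\circ}(x)$ is the only way to write $x$ as an orthogonal sum of a point of $K$ and a point of $K^\circ$. In particular,
\begin{equation}\label{eq:moreau}
  \|\Pi_K(x)\|=\dist(x,K^\circ)\qquad\text{and}\qquad
  d-\delta(K)=\delta(K^\circ)=\E\dist^2(g,K).
\end{equation}

\begin{fact}[Faces; see {\cite[Sec.~2.1]{AL17}}]\label{fact:faces}
Let $K$ be a polyhedral cone. For a face $F$ of $K$, put $F^\diamond:=K^\circ\cap(\lin F)^\perp$. Then $K^\circ$ is polyhedral, the map $F\mapsto F^\diamond$ is a bijection onto the faces of $K^\circ$, and
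\[
  \lin F^\diamond=(\lin F)^\perp,\qquad K\cap(\lin F^\diamond)^\perp=F .
\]
The sets $\relint F+F^\diamond$ partition the ambient space.
\end{fact}

Thus the open \emph{cells} $R_F:=\relint F+\relint F^\diamond$ partition the space up to a null set. A linear functional that is nonpositive on $F^\diamond$ and vanishes at a relative interior point must vanish on all of $F^\diamond$. Hence
\begin{equation}\label{eq:expose}
  z\in\relint F^\diamond\implies K\cap z^\perp=F .
\end{equation}
Define the random variable $V_K$ by
\[
  V_K:=\dim F\quad\text{when }g\in R_F .
\]
(Its probabilities are known as the conic intrinsic volumes of $K$.) The cones $K$ and $K^\circ$ have the same cells, so $V_K+V_{K^\circ}$ equals the ambient dimension. Faces and cells of a product are products of faces and cells, so $V_{C_1\times\dots\times C_n}$ is the sum of independent variables $V_{C_1},\dots,V_{C_n}$.

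\begin{fact}[Pr\'ekopa~\cite{Pre73}]\label{fact:prekopa}
Let $S\subset\R^k$ be open and convex, and let $h\colon\R^d\times S\to\R$ be convex. If the integrals are finite, then $\theta\mapsto\log\int_{\R^d}e^{-h(x,\theta)}\,dx$ is concave on $S$.
\end{fact}

\section{Context and related work}\label{sec:context}

\paragraph*{Phase transitions in demixing.}
The case $n=2$, $m=d$ was studied in~\cite{MT14a}, and Amelunxen et al.~\cite{ALMT14} proved that it has a phase transition. The general theorem is due to McCoy \& Tropp~\cite{MT13}. Our deterministic step, Lemma~\ref{lem:deterministic}, is the usual descent cone argument from these papers and from~\cite{CRPW12}. Han \& Ren~\cite{HR22} reach related transitions by Gaussian comparison, in a model with Gaussian projections in place of independent rotations.

\paragraph*{Integral geometry of polyhedral cones.}
The closest work to ours is the elementary proof of the kinematic formula for two polyhedral cones by Amelunxen \& Lotz~\cite[Sec.~5]{AL17}, which Schneider~\cite{Sch17} extended to curvature measures. We take two devices from their proof: splitting a Gaussian vector along a direct sum, and averaging over the rotations that preserve the span of a face. Strict dual certificates are likewise a standard tool in sparse recovery~\cite{Fuc04}.

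Our contribution is to use these devices to certify the recovery event itself, for all $n$ cones at once. We never compute the intrinsic volumes of an intersection, so we need no Euler-type relation to turn them back into a probability. The resulting inequality~\eqref{eq:sandwich} is known in polar form: \cite[App.~C]{MT13} derives it from the Crofton formula and interlacing.

\paragraph*{Concentration of intrinsic volumes.}
Concentration of $V_K$ was discovered in~\cite{ALMT14}. The version used in~\cite{MT13} comes from~\cite{MT14b}, where it is proved by the entropy method. Our identity~\eqref{eq:generating} is a special case of the Steiner formula of that paper. Fern\'andez-Unzueta et al.~\cite{FMP25} obtain sub-Gaussian bounds from Ehrhard's inequality, with a variance proxy of at least $d$. Fu \& Wang~\cite{FW26} prove that the intrinsic volumes form a log-concave sequence, using the Alexandrov--Fenchel inequality.

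We need only the log-concavity of a generating function. The idea of applying Pr\'ekopa's theorem to a perspective function appears in the work of Fradelizi, Madiman \& Wang~\cite{FMW16} on information content, which was brought to bear on Euclidean intrinsic volumes in~\cite{LMNPT18}. We have not seen it used for cones.

\paragraph*{What the new proof removes.}
The shortest earlier route that we know combines the reductions of~\cite{MT13} with the proofs in~\cite{AL17} and~\cite{MT14b}. The table lists its components and their replacements. Each item on the right is proved below from Section~\ref{sec:facts}.

\begin{center}\small
\begin{tabular}{p{0.52\linewidth}p{0.39\linewidth}}
\toprule
Earlier route & This work\\
\midrule
Kinematic formula, its iteration to $n$ cones, Gauss--Bonnet relation, Crofton formula, interlacing
 & One certificate construction (Proposition~\ref{prop:certificate})\\[3pt]
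Null probability of touching, polarization of $n+1$ recovery conditions, continuity of intrinsic volumes
 & Polyhedral approximation and a rank count (Lemmas~\ref{lem:approx} and~\ref{lem:transverse})\\[3pt]
Logarithmic Sobolev inequality and a differential inequality
 & Pr\'ekopa's theorem and a tangent plane (Proposition~\ref{prop:moment})\\[3pt]
Separate cases for subspaces and trivial cones & Not needed\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of the main result}\label{sec:proof}

We work in $\R^{nd}=(\R^d)^n$ and write $y_i$ for the $i$th block of a vector $y$. Set
\[
  U:=\operatorname{diag}(U_1,\dots,U_n),\qquad
  D:=D_1\times\dots\times D_n,\qquad
  N_A:=\Bigl\{y\in\R^{nd}:A\sum\nolimits_iy_i=0\Bigr\}.
\]
The subspace $N_A$ has codimension $m$. A \emph{product} cone or subspace always has $n$ factors, each in $\R^d$.

\subsection{Deterministic recovery conditions}

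Success can be checked on a cone larger than $D$, and failure on a smaller one.

\begin{lemma}\label{lem:deterministic}
Let $K\subset\R^{nd}$ be a closed convex cone.
\begin{enumerate}
\item If $K\supset D$ and $UK\cap N_A=\{0\}$, then recovery is stable.
\item If $K\subset D$ and $UK\cap N_A\ne\{0\}$, then recovery is not exact.
\end{enumerate}
\end{lemma}

\noindent The proof is in Appendix~\ref{app:deterministic}.

\subsection{Two simplifications}

The first simplification lets us work with polyhedral cones only.

\begin{lemma}\label{lem:approx}
For each $i$, there are polyhedral cones $C\subset D_i\subset C'$ with $\delta(C)$ and $\delta(C')$ arbitrarily close to $\delta_i$.
\end{lemma}

The second isolates the one property of $N_A$ that we use, in a form that is symmetric under orthogonal complements.

\begin{definition}[Transverse subspace]
A subspace $N\subset\R^{nd}$ of codimension $r$ is \emph{transverse} if, for each product subspace $L$, almost surely
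\begin{equation}\label{eq:transverse}
  \dim(UL\cap N)=(\dim L-r)_+\qquad\text{and}\qquad
  \dim(UL^\perp\cap N^\perp)=(r-\dim L)_+ .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:transverse}
Both $N_A$ and $N_A^\perp$ are transverse.
\end{lemma}

\noindent Appendix~\ref{app:simplify} proves these two lemmas.

\subsection{The intersection bound}

The next result is the core of the argument.

\begin{proposition}[Random certificates]\label{prop:certificate}
Let $K$ be a product of polyhedral cones, and let $N$ be a transverse subspace of codimension $r$. Then
\[
  \Prob\bigl\{UK\cap N=\{0\}\ \text{ and }\ UK^\circ\cap N^\perp\ne\{0\}\bigr\}\ \ge\ \Prob\{V_K<r\}.
\]
\end{proposition}

\noindent We prove it in Appendix~\ref{app:certificate}. For the pair $(K,N_A)$, it shows that $UK\cap N_A=\{0\}$ with probability at least $\Prob\{V_K<m\}$. For the pair $(K^\circ,N_A^\perp)$, it shows that $UK\cap N_A\ne\{0\}$ with probability at least $\Prob\{V_{K^\circ}<nd-m\}=\Prob\{V_K>m\}$. Therefore
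\begin{equation}\label{eq:sandwich}
  \Prob\{V_K<m\}\ \le\ \Prob\bigl\{UK\cap N_A=\{0\}\bigr\}\ \le\ \Prob\{V_K\le m\}.
\end{equation}

\subsection{The moment bound}

Since $V_K$ is an independent sum, its tails are controlled by an estimate for one factor. For $|\zeta|<3/2$, write $\psi(\zeta):=\zeta^2/(1-2|\zeta|/3)$.

\begin{proposition}[Exponential moments]\label{prop:moment}
Let $C\subset\R^d$ be a polyhedral cone, and let $\delta=\delta(C)$. Then
\[
  \log\E\,e^{\zeta(V_C-\delta)}\le\frac{\delta(d-\delta)}{d}\,\psi(\zeta)
  \qquad\text{for }|\zeta|<3/2 .
\]
\end{proposition}

\noindent The proof is in Appendix~\ref{app:moment}.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\zeta\in(0,3/2)$. Let $K=C_1\times\dots\times C_n$ be a product of polyhedral cones, and define $\Delta_K$ and $\tau_K$ by~\eqref{eq:parameters} with $\delta(C_i)$ in place of $\delta_i$. By~\eqref{eq:sandwich}, Markov's inequality, independence, and Proposition~\ref{prop:moment} at $\pm\zeta$,
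\begin{align*}
  \Prob\bigl\{UK\cap N_A\ne\{0\}\bigr\}&\le\Prob\{V_K\ge m\}
     \le\exp\bigl(\tau_K^2\psi(\zeta)-\zeta(m-\Delta_K)\bigr),\\
  \Prob\bigl\{UK\cap N_A=\{0\}\bigr\}&\le\Prob\{V_K\le m\}
     \le\exp\bigl(\tau_K^2\psi(\zeta)-\zeta(\Delta_K-m)\bigr).
\end{align*}
Take $K\supset D$ in the first line and $K\subset D$ in the second, and apply Lemma~\ref{lem:deterministic}. In both cases, Lemma~\ref{lem:approx} lets us send $(\Delta_K,\tau_K)\to(\Delta,\tau)$. We obtain
\begin{align*}
  \Prob\{\text{recovery is not stable}\}&\le\exp\bigl(\tau^2\psi(\zeta)-\zeta(m-\Delta)\bigr),\\
  \Prob\{\text{recovery is exact}\}&\le\exp\bigl(\tau^2\psi(\zeta)-\zeta(\Delta-m)\bigr).
\end{align*}
Under either hypothesis of the theorem, the corresponding exponent is at most $\tau^2\psi(\zeta)-\zeta\lambda$. Put $b:=\frac23+\tau/\sqrt\ell$. For $0<\zeta<1/b$ we have $1/\zeta-2/3>\tau/\sqrt\ell$, so
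\[
  \tau^2\psi(\zeta)-\zeta\lambda
  =\zeta\Bigl(\frac{\tau^2}{1/\zeta-2/3}-\lambda\Bigr)
  \le\zeta\bigl(\tau\sqrt\ell-\lambda\bigr)=-\zeta b\ell .
\]
Letting $\zeta\uparrow1/b$ gives the bound $e^{-\ell}=\eta$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

The phase transition follows from comparing $m$ with the dimension of a random face, and that comparison does not require an exact intersection formula. The proof suggests two questions.

\begin{description}
\item[Stability constants.] As in~\cite{MT13}, the constant $\kappa$ comes from compactness. Can one estimate how deep the certificate lies in its cell, and so bound $\kappa$ explicitly near the transition?
\item[Less randomness.] The Haar measure enters only through transversality and through invariance under the rotations that preserve the span of a face. Is there an approximate form of this invariance that covers structured orientations?
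\end{description}

\appendix

\section{Deterministic conditions}\label{app:deterministic}

\begin{proof}[Proof of Lemma~\ref{lem:deterministic}]
Let $P:=A^\dagger A$, an orthogonal projector with the same kernel as $A$. The map $Ty:=P\sum_iy_i$ has kernel $N_A$. In the variable $y=U(x-x^\natural)$, the objective of~\eqref{eq:program} is $\|Ty-Pw\|^2$. The point $y=0$ is feasible, and every feasible $y$ lies in $UD$.

(1) By compactness of the unit sphere, there is $c>0$ with $\|Ty\|\ge c\|y\|$ for all $y\in UK$. An optimal $y$ lies in $UK$ and satisfies $\|Ty-Pw\|\le\|Pw\|$. Hence $c\|y\|\le\|Ty\|\le2\|w\|$, and we may take $\kappa=2/c$.

(2) Choose a nonzero $h\in D$ with $Uh\in N_A$. By convexity of the $f_i$, the point $x^\natural+th$ is feasible for all small $t>0$. When $w=0$ it has objective value zero, so it is a second solution.
\end{proof}

\section{Simplifying results}\label{app:simplify}

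\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $C^{(j)}\subset D_i$ be the convex cone generated by the first $j$ terms of a dense sequence in $D_i$. Then $\|g\|\ge\dist(g,C^{(j)})\downarrow\dist(g,\overline{D_i})$, so $\delta(C^{(j)})\to\delta_i$ by~\eqref{eq:moreau} and dominated convergence. Now apply the same construction to $D_i^\circ$ and take polars. This gives polyhedral cones that contain $D_i$ and whose statistical dimensions tend to $d-\delta(D_i^\circ)=\delta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transverse}]
Let $L=L_1\times\dots\times L_n$. The subspaces $U_iL_i$ are independent, and each is distributed as the span of $\dim L_i$ independent standard Gaussian vectors. Because $A$ has full row rank, the image of $UL$ under $y\mapsto A\sum_iy_i$ is distributed as the span of $\dim L$ independent vectors with densities on $\R^m$. Almost surely it has dimension $\min\{m,\dim L\}$. By rank--nullity, $N_A$ satisfies the first identity in~\eqref{eq:transverse}.

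The second identity follows from the first because $UL^\perp\cap N^\perp=(UL+N)^\perp$. Finally, replacing $(L,N,r)$ by $(L^\perp,N^\perp,nd-r)$ exchanges the two identities, so $N_A^\perp$ is transverse as well.
\end{proof}

\section{The intersection bound}\label{app:certificate}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Draw one standard Gaussian vector $g\in\R^{nd}$, independent of $U$. Let $F=F_1\times\dots\times F_n$ be a face of $K$ with $\dim F<r$, and let $L=L_1\times\dots\times L_n$ be its span. Put $Z:=UL^\perp\cap N^\perp$. By~\eqref{eq:transverse}, almost surely $UL\cap N=\{0\}$ and $\dim Z=r-\dim L>0$. Thus $\R^{nd}=UL\oplus N\oplus Z$, and there is a unique splitting
\[
  g=y+u+z,\qquad y\in UL,\quad u\in N,\quad z\in Z .
\]
The splitting depends on $U$ only through the subspace $UL$. Let $\mathcal E_F$ be the event that $UL\cap N=\{0\}$, that $z\ne0$, and that $y+z\in UR_F$. The last condition means
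\[
  y\in U\relint F\qquad\text{and}\qquad z\in U\relint F^\diamond .
\]
We make three claims about these events.

\medskip\noindent
\emph{1. The event $\mathcal E_F$ implies both conclusions.}
The vector $z$ is a nonzero point of the cone $G:=UK^\circ\cap N^\perp$. Since $N\subset z^\perp$, relation~\eqref{eq:expose} gives
\[
  UK\cap N=(UK\cap z^\perp)\cap N=UF\cap N=\{0\}.
\]

\noindent
\emph{2. The events $\mathcal E_F$ are disjoint.}
On $\mathcal E_F$, we have $z\in G$ and $y+u\in UK+N\subset G^\circ$, and these two vectors are orthogonal. By Moreau's decomposition, $z=\Pi_G(g)$, which does not depend on $F$. So $U$ and $g$ determine the face through $UF=UK\cap z^\perp$.

\medskip\noindent
\emph{3. We have $\Prob(\mathcal E_F)=\gamma(R_F)$.}
We first check that, almost surely,
\begin{equation}\label{eq:nonzero}
  z\ne0,\qquad y_i\ne0\ \text{ whenever }L_i\ne\{0\},\qquad
  z_i\ne0\ \text{ whenever }L_i^\perp\ne\{0\}.
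\end{equation}
Given $U$, the vectors $y$ and $z$ are the images of $g$ under linear maps onto $UL$ and $Z$, so each almost surely avoids any given proper subspace. This proves the first two assertions. For the third, let $M$ be $L$ with its $i$th factor enlarged to $\R^d$. Then $\{v\in Z:v_i=0\}=UM^\perp\cap N^\perp$. By~\eqref{eq:transverse}, this subspace almost surely has dimension $(r-\dim M)_+<\dim Z$, so it is proper.

Now let $H$ be independent of $(U,g)$ and Haar distributed on the group $\prod_i\bigl(\mathsf O(L_i)\times\mathsf O(L_i^\perp)\bigr)$ of block-diagonal orthogonal maps that preserve $L$. Replacing $U$ by $UH$ changes neither the law of $(U,g)$ nor the vectors $y$ and $z$. Hence
\[
  \Prob(\mathcal E_F)=\Prob\{y+z\in UHR_F\}=\Prob\{H^{-1}x\in R_F\},
  \qquad\text{where }x:=U^{-1}(y+z).
\]
Condition on $(U,g)$, and consider the nonzero subspaces among $L_1,L_1^\perp,\dots,L_n,L_n^\perp$. By~\eqref{eq:nonzero}, the vector $x$ has a nonzero component in each one. So the components of $H^{-1}x$ have independent, uniformly distributed directions, exactly as the components of a standard Gaussian vector do. Membership in $R_F=\prod_i(\relint F_i+\relint F_i^\diamond)$ depends only on these directions. The conditional probability is therefore $\gamma(R_F)$.

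\medskip
By the three claims, the probability in the proposition is at least
\[
  \sum_{\dim F<r}\Prob(\mathcal E_F)=\sum_{\dim F<r}\gamma(R_F)=\Prob\{V_K<r\}.\qedhere
\]
\end{proof}

\section{The moment bound}\label{app:moment}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
For $s,t>0$, define
\[
  W(s,t):=(2\pi)^{-d/2}\int_{\R^d}
  \exp\Bigl(-\frac{\|\Pi_C(x)\|^2}{2s}-\frac{\|\Pi_{C^\circ}(x)\|^2}{2t}\Bigr)\,dx .
\]
On a cell $R_F$, the maps $\Pi_C$ and $\Pi_{C^\circ}$ are the orthogonal projections onto $\lin F$ and its complement. Dilating these subspaces by $\sqrt s$ and $\sqrt t$ maps $R_F$ onto itself. This change of variables gives
\begin{equation}\label{eq:generating}
  W(s,t)=\sum_F\gamma(R_F)\,s^{(\dim F)/2}\,t^{(d-\dim F)/2}
        =\E\bigl[s^{V_C/2}\,t^{(d-V_C)/2}\bigr].
\end{equation}

By~\eqref{eq:moreau}, the functions $\|\Pi_C(x)\|$ and $\|\Pi_{C^\circ}(x)\|$ are distances to convex sets, so they are convex. The function $(a,s)\mapsto a^2/s$ is jointly convex, and it is increasing in $a\ge0$. Thus the exponent in the definition of $W$ is concave in $(x,s,t)$, and Fact~\ref{fact:prekopa} shows that $\log W$ is concave.

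We have $W(1,1)=1$. Differentiation under the integral, justified by Gaussian decay, gives $\partial_sW(1,1)=\delta/2$ and $\partial_tW(1,1)=(d-\delta)/2$. A concave function lies below its tangent plane, so with $p:=\delta/d$ and $q:=1-p$,
\[
  \log W(s,t)\le\frac d2\bigl[p(s-1)+q(t-1)\bigr].
\]
Choose $s=e^{2q\zeta}$ and $t=e^{-2p\zeta}$. By~\eqref{eq:generating}, we then have $W(s,t)=\E\,e^{\zeta(V_C-\delta)}$. Since $j!\ge2\cdot3^{j-2}$ for $j\ge2$, the exponential series gives $e^{2a\zeta}-1\le2a\zeta+2a^2\psi(\zeta)$ whenever $|a|\le1$. Apply this with $a=q$ and $a=-p$. The linear terms cancel, which leaves
\[
  \log\E\,e^{\zeta(V_C-\delta)}\le d\,(pq^2+qp^2)\,\psi(\zeta)
  =\frac{\delta(d-\delta)}{d}\,\psi(\zeta).\qedhere
\]
\end{proof}

\end{document}
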